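# The discriminant of a symmetric matrix is the squared norm of a harmonic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos proved that the degree $\binom n2$ forms vanishing on the degenerate traceless real symmetric $n\times n$ matrices contain a copy of the space $H^n$ of spherical harmonics of degree $n$ in $n$ variables. He deduced that the discriminant is a sum of $\dim H^n$ squares. We prove both statements in a few lines, by observing that $\det(x,Ax,\dots,A^{n-1}x)$ is harmonic in $x$ and that its squared norm is the discriminant of $A$. Differentiating once lowers the number of squares to $\dim H^{n-1}$. We also show that the minimal number of squares for $n=4$ is five.

## 1. Introduction

Let $n\ge2$. The discriminant of a real symmetric $n\times n$ matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is
$$\delta(A)=\prod_{i<j}(\lambda_i-\lambda_j)^2 .$$
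It is a form of degree $n(n-1)$ in the entries of $A$. Let $\mu(n)$ be the least number of real polynomials in these entries whose squares add up to $\delta$.

Let $\mathcal N$ be the space of traceless real symmetric matrices. Since $\delta(A+tI)=\delta(A)$, restricting to $\mathcal N$ does not change $\mu(n)$. Let $\mathcal I$ be the space of forms of degree $\binom n2$ on $\mathcal N$ that vanish on all *degenerate* matrices, meaning those with a repeated eigenvalue. The orthogonal group acts on $\mathcal I$ by $(g\cdot f)(A)=f(g^{-1}Ag)$.

Let $H^d$ be the space of real harmonic forms of degree $d$ in $x_1,\dots,x_n$, with the action $(g\cdot h)(x)=h(g^{-1}x)$. Our main purpose is a short proof of the following theorem.

**Theorem 1** (Domokos [3, Theorem 6.2]). *The space $\mathcal I$ contains an $SO_n$-submodule isomorphic to $H^n$, and $\delta$ is a sum of*
$$\dim H^n=\binom{2n-1}{n-1}-\binom{2n-3}{n-1}$$
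*squares.*

### Previous work

Kummer [8] wrote $\delta$ as a sum of seven squares for $n=3$, and Watson [12] used five. Borchardt [1] showed that $\delta$ is a sum of squares for every $n$. Later proofs include those of Ilyushechkin [7], Lax [9] and Parlett [10]. These give many more squares than Theorem 1, which is the best general bound I know in the literature. Domokos [3] also proved that $\mu(3)=5$ and $5\le\mu(4)\le7$.

The proof of Theorem 1 in [3] constructs an equivariant map $\mathcal N\to\bigwedge^{n-1}\mathcal N$, complexifies it, and finds a highest weight vector that does not vanish on a test matrix. It then returns to real representations and applies Lax's characterization of $\delta$ among invariant polynomials. Gorodski [6] recovered the bound from a theory of discriminants of symmetric spaces, and Domokos [5] extended the theorem to subdiscriminants. Both again use highest weight vectors in a complexified exterior power.

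### What is new

The proof in Section 3 uses the spectral theorem, the Vandermonde determinant and three textbook facts about polynomials. It needs no exterior powers, complexification, highest weights or characterization of $\delta$, and it gives the squares explicitly. We also obtain two stronger numerical results.

**Theorem 2.** *For all $n\ge 2$,*
$$\mu(n)\le\dim H^{n-1}=\binom{2n-2}{n-1}-\binom{2n-4}{n-1}.$$

**Theorem 3.** $\mu(3)=\mu(4)=5$.

Theorem 2 improves the bound of Theorem 1 for every $n\ge3$, by a factor tending to $2$.

| $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Theorem 1 | 2 | 7 | 25 | 91 | 336 |
| Theorem 2 | 2 | 5 | 16 | 55 | 196 |

To my knowledge, the bounds of Theorem 2 for $n\ge5$ and the value $\mu(4)=5$ are new. The value $\mu(3)=5$ is Domokos's, and we give a shorter proof of it.

Our tool, the Krylov determinant, is classical. It is implicit in [3], where the highest weight vector is its value at a complex isotropic vector. Domokos also uses it explicitly as a covariant in [4], to study the ideal of degenerate $3\times3$ matrices. The simplification here comes from reading off its Laplacian and its norm in an eigenbasis.

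## 2. Three textbook facts

The following facts are standard (see, for example, [11, Chapter IV]). We recall their proofs for completeness. On the space $P^d$ of real forms $p=\sum p_\alpha x^\alpha$ of degree $d$ we use the Fischer inner product
$$\langle p,q\rangle=p(\partial)\,q=\sum_{|\alpha|=d}\alpha!\,p_\alpha q_\alpha,\qquad \alpha!=\alpha_1!\cdots\alpha_n!.$$
The squarefree monomials are orthonormal.

**(a)** *The inner product and the Laplacian are $O_n$-invariant.* This is the chain rule.

**(b)** $\dim H^d=\binom{n+d-1}{n-1}-\binom{n+d-3}{n-1}$. Indeed, the Laplacian is adjoint to multiplication by $|x|^2$, so $H^d$ is the orthogonal complement of $|x|^2P^{d-2}$ in $P^d$.

**(c)** *$H^d$ is irreducible under $O_n$.* A nonzero invariant subspace $W$ contains a nonzero vector fixed by the stabilizer of $e_1$, namely the vector representing evaluation at $e_1$. Such a vector has the form $\sum_j c_jx_1^{d-2j}(x_2^2+\dots+x_n^2)^j$. Harmonicity says that
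$$(d-2j)(d-2j-1)c_j+(2j+2)(2j+n-1)c_{j+1}=0,$$
so the vector is unique up to a scalar. Hence $W$ and $W^\perp$ cannot both be nonzero.

## 3. Proof of Theorem 1

For a real symmetric matrix $A$ and a column vector $x$, put
$$K_A(x)=\det(x,\,Ax,\,\dots,\,A^{n-1}x).$$
This is a form of degree $n$ in $x$ and of degree $\binom n2$ in $A$. Factoring $g\in O_n$ out of the determinant gives
$$K_{gAg^{-1}}=\det(g)\;g\cdot K_A. \tag{1}$$
For $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, Vandermonde's formula gives
$$K_A=\prod_{i<j}(\lambda_j-\lambda_i)\cdot x_1\cdots x_n .$$
By (1) and the spectral theorem, every real symmetric $A$ therefore satisfies
$$K_A=\pm\sqrt{\delta(A)}\;\ell_1\cdots\ell_n, \tag{2}$$
where $\ell_1,\dots,\ell_n$ are the coordinate functions of an orthonormal eigenbasis of $A$. The monomial $x_1\cdots x_n$ is harmonic and has norm $1$. By (a), the same holds for $\ell_1\cdots\ell_n$. Thus
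$$\boxed{\,K_A\in H^n,\qquad \|K_A\|^2=\delta(A).\,}$$

For $h\in H^n$ put $f_h(A)=\langle K_A,h\rangle$. If $h_1,\dots,h_N$ is an orthonormal basis of $H^n$, then
$$\delta=f_{h_1}^2+\dots+f_{h_N}^2,$$
and (b) gives the stated value of $N$.

Each $f_h$ is a form of degree $\binom n2$, and it vanishes on degenerate matrices by (2). So $h\mapsto f_h|_{\mathcal N}$ is a linear map $H^n\to\mathcal I$, which is $SO_n$-equivariant by (1) and (a). The forms $K_A$ with $A\in\mathcal N$ span a nonzero $O_n$-invariant subspace of $H^n$. By (c) they span $H^n$, so the map is injective. ∎

This completes the proof of Domokos's theorem. The remaining sections prove the additional results.

## 4. Proof of Theorem 2

Let $\partial_u$ denote the derivative along $u\in\mathbb R^n$, and write $\partial_i=\partial_{e_i}$. For orthonormal coordinates $\ell_1,\dots,\ell_n$, the product rule gives
$$\partial_u^k(\ell_1\cdots\ell_n)=k!\sum_{|J|=k}\Big(\prod_{j\in J}\ell_j(u)\Big)\prod_{j\notin J}\ell_j .$$
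The products $\prod_{j\notin J}\ell_j$ are orthonormal by (a). Writing $\sigma_k$ for the $k$th elementary symmetric polynomial, we get
$$\|\partial_u^k(\ell_1\cdots\ell_n)\|^2=(k!)^2\,\sigma_k\big(\ell_1(u)^2,\dots,\ell_n(u)^2\big). \tag{3}$$
For $k=1$ the right side is $|u|^2$. Hence, by (2),
$$\delta(A)=\|\partial_nK_A\|^2. \tag{4}$$
A derivative of a harmonic form is harmonic, so $\partial_nK_A\in H^{n-1}$. Expanding it in an orthonormal basis of $H^{n-1}$ proves the theorem. ∎

**Example.** For $n=3$, write $\partial_3K_A=\sum_{i\le j}q_{ij}(A)\,x_ix_j$. Harmonicity means $q_{11}+q_{22}+q_{33}=0$, so (4) is the five-square identity
$$\delta=3q_{33}^2+(q_{11}-q_{22})^2+q_{12}^2+q_{13}^2+q_{23}^2 .$$

**Remark.** The numerical part of Theorem 1 does not even require harmonic polynomials. Write $K_A=\sum_\alpha c_\alpha(A)x^\alpha$, where the $c_\alpha$ are polynomials with integer coefficients. Identity (4), whose proof uses neither (b) nor (c), reads
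$$\delta=\sum_{|\alpha|=n,\ \alpha_n\ge1}\alpha_n\,\alpha!\;c_\alpha^2 .$$
The number of terms is $\binom{2n-2}{n-1}=\dim H^n-\binom{2n-3}{n}$, which is at most $\dim H^n$.

## 5. Proof of Theorem 3

Theorem 2 gives $\mu(3)\le5$. We show that $\mu(4)=\mu(3)$ and that $\mu(3)\ge5$.

### 5.1. The equality $\mu(4)=\mu(3)$

A quartic has the same discriminant as its cubic resolvent. We realize the resolvent by a symmetric matrix.

Let $A$ be a traceless real symmetric $4\times4$ matrix. Define an operator $\hat A$ on $\bigwedge^2\mathbb R^4$ by
$$\hat A(u\wedge v)=Au\wedge v+u\wedge Av .$$
Let $\Lambda^+$ be the three-dimensional space of bivectors fixed by the Hodge star. It does not depend on $A$. If $v_1,\dots,v_4$ is a positively oriented orthonormal eigenbasis of $A$, then
$$v_1\wedge v_2+v_3\wedge v_4,\qquad v_1\wedge v_3-v_2\wedge v_4,\qquad v_1\wedge v_4+v_2\wedge v_3$$
is an orthogonal basis of $\Lambda^+$. Since $\sum\lambda_i=0$, these are eigenvectors of $\hat A^2$, with eigenvalues $(\lambda_1+\lambda_j)^2$ for $j=2,3,4$.

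Thus $\hat A^2$ restricts to a self-adjoint operator on $\Lambda^+$. In a fixed orthonormal basis of $\Lambda^+$ this is a symmetric $3\times3$ matrix $R(A)$, whose entries are quadratic forms in $A$. For $\{i,j,k\}=\{2,3,4\}$ we have
$$(\lambda_1+\lambda_i)^2-(\lambda_1+\lambda_j)^2=(\lambda_i-\lambda_j)(\lambda_1-\lambda_k).$$
Squaring and multiplying over the three pairs $\{i,j\}$ gives
$$\delta(A)=\delta(R(A)).$$
Hence $\mu(4)\le\mu(3)$. Substituting $R(A)$ into the Example gives five explicit squares.

The reverse inequality is a case of Lax's observation [9] that $\mu$ is nondecreasing. For a symmetric $3\times3$ matrix $B$,
$$\delta\begin{pmatrix}B&0\\0&t\end{pmatrix}=\delta(B)\det(tI-B)^2 .$$
Suppose this is a sum of $r$ squares of real polynomials. Leading terms of real squares cannot cancel, so each of these polynomials has degree at most $3$ in $t$. Comparing coefficients of $t^6$ writes $\delta(B)$ as a sum of $r$ squares.

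### 5.2. The inequality $\mu(3)\ge5$

Let $n=3$. As in [3], we determine all possible Gram forms and bound their rank. Formula (3) replaces the highest weight computations used there.

Let $SO_2$ be the group of rotations about the $x_3$-axis. We use the classical description of the representations of $SO_3$ [2, Chapter II]: the irreducible real representations are the spaces $H^d$, and the $SO_2$-weights of $H^d$ are $-d,\dots,d$, each occurring once. In particular, each irreducible representation has a nonzero $SO_2$-fixed vector. By complete reducibility:

**(d)** *A submodule of a finite-dimensional $SO_3$-module that contains all the $SO_2$-fixed vectors is the whole module.*

**Step 1. Every element of $\mathcal I$ is $f_h$ for some $h\in H^3$.**

The $f_h$ form a nonzero submodule of $\mathcal I$. By (d), it suffices to show that the $SO_2$-fixed subspace of $\mathcal I$ has dimension at most $1$. On $\mathcal N$ use the coordinates
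$$t=a_{33},\qquad w=a_{13}+ia_{23},\qquad z=a_{11}-a_{22}+2ia_{12}.$$
Rotation by $\theta$ multiplies them by $1$, $e^{i\theta}$ and $e^{2i\theta}$. The $SO_2$-invariant cubics therefore have the basis
$$t^3,\quad t|w|^2,\quad t|z|^2,\quad \operatorname{Re}(w^2\bar z),\quad \operatorname{Im}(w^2\bar z).$$
Consider the degenerate matrices $vv^T-\frac13|v|^2I$ with $v=(1,0,s)^T$. On them $z=1$, $w=s$ and $s^2=(3t+1)/2$. The first four cubics restrict to
$$t^3,\quad t(3t+1)/2,\quad t,\quad (3t+1)/2,$$
which are linearly independent. This proves Step 1.

Now let $X\subset H^3$ be the set of all products $\ell_1\ell_2\ell_3$ of orthonormal coordinates. For a real symmetric $3\times3$ matrix $S$, define a quadratic form on $H^3$ by
$$Q_S(h)=\sum_{i,j}S_{ij}\langle\partial_ih,\partial_jh\rangle .$$
These forms make up the $SO_3$-module spanned by the forms $\|\partial_uh\|^2$. By (3), $Q_S$ has the constant value $\operatorname{tr}S$ on $X$.

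**Step 2. Every quadratic form on $H^3$ that is constant on $X$ equals some $Q_S$.**

By (d), it suffices to treat $SO_2$-invariant forms. Since $H^3$ has weights $-3,\dots,3$, the space of all $SO_2$-invariant quadratic forms on $H^3$ has dimension $4$. The forms $\|\partial_3^kh\|^2$ for $k=0,1,2,3$ lie in this space. They are independent, because there are harmonic cubics of each degree $0,1,2,3$ in $x_3$. So they are a basis.

By (3), their values on $X$ are
$$1,\quad 1,\quad 4\sigma_2(y),\quad 36\sigma_3(y),$$
where $y=(\ell_i(e_3)^2)_{i}$ ranges over all nonnegative triples with sum $1$. Evaluating at $(1,0,0)$, $(\frac12,\frac12,0)$ and $(\frac13,\frac13,\frac13)$ shows that a linear combination is constant only if it involves just $k=0$ and $k=1$. These two forms are $Q_{I/3}$ and $Q_{\operatorname{diag}(0,0,1)}$.

**Step 3. If $\operatorname{tr}S=1$, then $Q_S$ has rank at least $5$.**

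After a rotation we may assume $S=\operatorname{diag}(s_1,s_2,s_3)$. Then
$$Q_S(h)=\sum_\alpha(s_1\alpha_1+s_2\alpha_2+s_3\alpha_3)\,\alpha!\,h_\alpha^2 .$$
The space $H^3$ is the direct sum of the line $\mathbb R\,x_1x_2x_3$ and the three planes
$$\Big\{x_i(ax_j^2+bx_k^2)-\tfrac{a+b}{3}\,x_i^3:\ a,b\in\mathbb R\Big\},\qquad\{i,j,k\}=\{1,2,3\}.$$
These four summands involve disjoint sets of monomials, so they are orthogonal for $Q_S$. On the line we have $Q_S(x_1x_2x_3)=1$. On the $i$th plane,
$$Q_S=4\big[(s_i+s_j)a^2+s_i\,ab+(s_i+s_k)b^2\big].$$
This binary form is nonzero, since $S\ne0$. It is singular exactly when
$$4(s_i+s_j)(s_i+s_k)-s_i^2=3s_i^2+4\sigma_2(s_1,s_2,s_3)$$
vanishes.

If all three binary forms were singular, we would have $s_1^2=s_2^2=s_3^2=c>0$ and $\sigma_2=-3c/4$. But three real numbers with common square $c$ have $\sigma_2=3c$ or $\sigma_2=-c$. So at least one plane contributes rank $2$, and the total rank is at least $1+1+1+2=5$.

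**Conclusion.** Suppose $\delta=p_1^2+\dots+p_r^2$ on $\mathcal N$. Comparing terms of highest and lowest degree shows that the $p_j$ are cubic forms. They vanish wherever $\delta$ does, so $p_j=f_{h_j}$ for some $h_j\in H^3$ by Step 1.

The quadratic form $Q(h)=\sum_j\langle h,h_j\rangle^2$ has rank at most $r$ and satisfies $Q(K_A)=\delta(A)$. Every orthonormal basis is an eigenbasis of some $A\in\mathcal N$ with $\delta(A)\neq0$, so $Q=1$ on $X$ by (2). Steps 2 and 3 now give $r\ge5$. ∎
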